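\documentclass[headings=small,parskip=half]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[a4paper, top=1in, bottom=1in, left=0.9in, right=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On weighted martingale solutions of a stochastic phase-field model: a short existence proof}
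\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Saef and Stannat on global existence of weighted martingale solutions for a stochastic reaction-diffusion system with the singular drift $\nabla\log\phi$, coupled to a viscous Hamilton--Jacobi equation for the phase-field $\phi$. The initial phase-field may vanish on a set of positive measure. The proof uses one globally Lipschitz approximation and one compactness argument in a Polish space. General weights enter only afterwards, through the same energy estimate that yields compactness. The noise covariance need only be of trace class. The method also gives their existence theorem for a prescribed phase-field.
\end{abstract}

\textbf{MSC (2020).} 35K55, 35R60, 60H15, 92C17

\section{Introduction}

Phase-field models replace the boundary of a moving body by a thin layer in which an order parameter $\phi$ passes from $0$ to $1$. In models of crawling cells \cite{SRL,ABS}, the cell occupies the region where $\phi$ is close to $1$. A vector $c$ of concentrations reacts and diffuses in this region and pushes its boundary. We consider the following version of the model of Alonso, Stange and Beta \cite{ABS} on the torus $\T^d$:
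\begin{equation}\label{eq:system}
\left\{\begin{aligned}
\partial_t\phi&=\gamma\Delta\phi+g(\phi,c)+\Psi(\phi,c,\nabla\phi),\\
\mathrm dc&=\Big(D\Delta c+D\frac{\nabla c\,\nabla\phi}{\phi}+f(\phi,c)\Big)\dd t+b(\phi,c)\dd W^Q .
\end{aligned}\right.
\end{equation}
The terms $f$, $g$ and $\Psi$ may be nonlocal, and $W^Q$ is a Wiener process with covariance $Q$.

The difficulty is the drift $\nabla\log\phi$, which keeps $c$ from leaking out of the cell and is singular where $\phi$ vanishes. Drifts of this form also occur in stochastic mechanics \cite{Carlen} and in the Kirkpatrick--Barton model of spatially structured populations \cite{KB,Raoul}. In \eqref{eq:system}, the drift fails to be square integrable near $t=0$ whenever $\phi_0$ vanishes on a set of positive measure \cite[Corollary 4.11]{SS}.

Saef and Stannat \cite{SS} deal with this by using test functions $\rho^2u$, where $\rho$ is a time-dependent random weight such that $\rho\nabla\log\phi$ is square integrable. Their main theorem \cite[Theorem 4.5]{SS} provides a martingale solution that can be tested against all such weights, for any bounded $c_0$ in an invariant box and any nonzero $\phi_0\in H^1$ with $0\le\phi_0\le1$. Their proof passes to the limit three times. A first compactness argument removes a truncation of the gradients. A second removes a regularisation $\phi+\epsilon$ of the denominator. It is carried out jointly for the processes $(\phi+\epsilon)^{1/k}c$ and $c|_{[T/k,T]}$, $k\in\mathbb N$, with Jakubowski's representation theorem \cite{Jak}. General weights are then reached by letting $k\to\infty$. Saef \cite{Saef} later obtained unique strong solutions when $\log\phi_0$ and $c_0$ belong to a critical Besov space. This excludes initial phase-fields that vanish on a set of positive measure, and we know of no other proof of the general existence theorem.

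The purpose of this article is to prove that theorem by a shorter route. It rests on three observations.
\begin{enumerate}[(1)]
\item Up to an exponential factor, $\sqrt\phi$ is a supersolution of the heat equation. This gives a positive lower bound on $\phi$ for $t>0$ without Aronson's estimates \cite{Aronson}.
\item The weights need not be built into the construction. A bounded solution on $(0,T]$ for which $\phi^2c$ attains its initial value automatically satisfies the weighted equation for \emph{every} admissible weight (Proposition \ref{prop:weights}).
\item The phase-field is itself an admissible weight. The same proposition, applied to approximate solutions with $\rho=\phi$, therefore gives compactness of $\phi^2c$. This one quantity determines $c$ for $t>0$ and carries the initial condition.
\end{enumerate}
All regularisations can then be removed at once, with the classical Skorokhod theorem. No estimates for the powers $\phi^\alpha$, no higher integrability of gradients and no spatial regularity of the noise are needed.

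The solution concept, the kind of truncation and the use of weighted energy estimates are taken from \cite{SS}. So are the facts that $\phi$ becomes positive and that admissible weights vanish initially on $\{\phi_0=0\}$, both of which we prove again. The compactness method is classical, see \cite{FG}. For the It\^o formula and the maximum principle we follow the approach of Krylov \cite{Kr10,Kr13}. Observation (1) is an analytic form of the familiar combination of Girsanov's theorem with H\"older's inequality, as used for Harnack inequalities in \cite{ATW}. No result of \cite{SS} is used in the proofs.

Section \ref{sec:setting} contains the assumptions and three standard tools. The main result, Theorem \ref{thm:main}, is stated and proved in Section \ref{sec:coupled}. Section \ref{sec:uncoupled}, which is not needed for it, adapts the argument to the second existence theorem of \cite{SS}, where $\phi$ is prescribed. Section \ref{sec:application} returns to the model of \cite{ABS}, and the appendix proves the It\^o formula and the maximum principle.

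\section{Setting, notation and standing assumptions}\label{sec:setting}

Fix $T,\gamma>0$, integers $d,m\ge1$ and $D=\operatorname{diag}(D_1,\dots,D_m)$ with $D_i>0$. The torus has volume one. We write $L^p$ and $H^s$ for the Lebesgue and $L^2$-Sobolev spaces of scalar or vector-valued functions on $\T^d$, and $H^1_b=H^1\cap L^\infty$. The norm of $L^2$ is $\|\cdot\|$, and $\ip{\cdot}{\cdot}$ is its inner product or the induced duality. We fix an integer $k>d/2$, so that $H^k\subset H^1_b$. The gradient $\nabla c$ is an $m\times d$ matrix, and divergences are taken row by row. We abbreviate
\[
P_t=e^{\gamma t\Delta},\qquad \iint_s=\int_s^T\!\!\int_{\T^d}\dd x\dd t,\qquad \iint=\iint_0 .
\]
Filtrations satisfy the usual conditions. A process is called bounded if it is bounded uniformly in $(\omega,t,x)$.

Let $\K=\prod_{i=1}^m[L_i,K_i]$ with $L_i<K_i$. Let $\X$ be the set of measurable maps $(\phi,c)\colon\T^d\to[0,1]\times\K$, with the metric of $L^2$. We write $(\tilde\phi,\tilde c)$ for the pointwise projection of an arbitrary pair onto $[0,1]\times\K$.

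\begin{assumption}\label{ass:lip}
We have $\Psi(\phi,c,p)=\sum_{l=1}^\ell\Psi_l(\phi,c)\varphi_l(p)$ with Lipschitz functions $\varphi_l\colon\R^d\to\R$, $\varphi_l(0)=0$. The maps $f,g,\Psi_l$ are Lipschitz from $\X$ to $L^2$ and take values in a bounded subset of $L^\infty$.
\end{assumption}

\begin{assumption}\label{ass:sign}
There is a constant $C$ such that, for every $(\phi,c)\in\X$ and almost everywhere,
\[
|g(\phi,c)|\le C\phi,\qquad g(\phi,c)\le0\text{ on }\{\phi=1\},
\]
\[
f_i(\phi,c)\ge0\text{ on }\{c_i=L_i\},\qquad f_i(\phi,c)\le0\text{ on }\{c_i=K_i\}.
\]
\end{assumption}

\begin{assumption}\label{ass:noise}
The function $b\colon[0,1]\times\K\to\R^{m\times m}$ is Lipschitz, and the $i$-th row of $b(y,z)$ vanishes if $z_i\in\{L_i,K_i\}$. The operator $Q$ on $L^2$ is symmetric, nonnegative and of trace class.
\end{assumption}

\begin{remark}
These assumptions follow from Assumptions 1--5 of \cite{SS}, with the normalisation $K_\phi=1$ made there. Indeed, the pointwise Lipschitz bounds of \cite{SS} imply Assumption \ref{ass:lip}. The bound for $g$, applied to $(\phi,c)$ and $(0,c)$, gives $|g(\phi,c)|\le C\phi$ because $g(0,c)=0$. A continuous $b$ that vanishes outside $\K$ vanishes on $\partial\K$. The further condition in \cite{SS} that $\sqrt Q$ be Hilbert--Schmidt into some $H^r$, $r>\max(d/2-1,0)$, is not required here.
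\end{remark}

Let $(e_j)$ be a trigonometric orthonormal basis of $L^2$ and $q_j=\sqrt Qe_j$. Then $q=(q_j)\in L^2(\T^d;\ell^2)$ and $W^Q=\sum_jq_j\beta^j$ with independent Brownian motions $\beta=(\beta^j)$. Let $\sigma=(\sigma_j)$ be a progressively measurable process in $L^2(\T^d;\ell^2)$ with $\sup_{\omega,t}\|\sigma_t\|<\infty$. A \emph{martingale with coefficient} $\sigma$ is a continuous, square integrable $L^2$-valued martingale $M$, $M_0=0$, such that $\ip Mv$ has quadratic variation $\int_0^\cdot\sum_j\ip{\sigma_j}{v}^2\dd t$ for all $v\in L^2$. For $\sigma=b(\phi,c)q$ this means that $M$ has covariation $\int_0^\cdot b(\phi,c)Qb^*(\phi,c)\dd t$. The Burkholder--Davis--Gundy inequality gives $\E\|M_t-M_s\|^4\le C|t-s|^2$, so by Kolmogorov's criterion
\begin{equation}\label{eq:holder}
\E\|M\|^4_{C^{1/5}([0,T];L^2)}\le C\sup_{\omega,t}\|\sigma_t\|^4 .
\end{equation}

\begin{definition}
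An adapted process $X$ is an \emph{It\^o field} on $[s,T]$ if its paths lie in $C_w([s,T];L^2)\cap L^2([s,T];H^1)$ and
\[
\mathrm dX=(\nabla\cdot G+h)\dd t+\mathrm dM
\]
in the sense of distributions, where $\iint_s(|G|^2+|h|)<\infty$ almost surely and $M$ is a martingale with some coefficient $\sigma$.
\end{definition}

By mollifying the test function, one may test this equation against any element of $H^1_b$.

\begin{lemma}[It\^o formula]\label{lem:ito}
Let $X$ be a vector-valued It\^o field on $[s,T]$ and let $F$ be a real $C^2$ function. Suppose that $X$ is bounded, or that $F''$ is bounded and $\iint_s|h|^2<\infty$ almost surely. Then, for smooth $v$,
\begin{equation}\label{eq:ito}
\mathrm d\ip{F(X)}{v}=\Big(-\ip{G}{\nabla(F'(X)v)}+\ip{h}{F'(X)v}+\tfrac12\sum_j\ip{F''(X)[\sigma_j,\sigma_j]}{v}\Big)\dd t+\ip{F'(X)v}{\mathrm dM}.
\end{equation}
In particular, bounded It\^o fields have paths in $C([s,T];L^2)$.
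\end{lemma}

\begin{lemma}[Maximum principle]\label{lem:max}
Let $y$ be a scalar It\^o field on $[0,T]$ with $y_0\le0$ and $\mathrm dy=(\nu\Delta y+h)\dd t+\mathrm dM$, where $\nu>0$ and $\iint h^2<\infty$ almost surely. If $\sigma=0$ and $h\le C|\nabla y|$ on $\{y>0\}$, then almost surely $y_t\le0$ for all $t$.
\end{lemma}

Both lemmas are proved in the appendix. The third tool is the Lipschitz case of the variational existence theorem \cite{KR}, \cite[Theorem 4.2.4]{LR}.

\begin{proposition}\label{prop:lipschitz}
Let $\Gamma$ be a diagonal matrix with positive entries. Let $N(t,\omega,\cdot)\colon H^1\to L^2$ and $B(t,\omega,\cdot)\colon L^2\to L^2(\T^d;\ell^2)$ be progressively measurable, Lipschitz and of linear growth, uniformly in $(t,\omega)$. For every $\mathcal F_0$-measurable $X_0\in L^2(\Omega;L^2)$, the equation $\mathrm dX=(\Gamma\Delta X+N(X))\dd t+B(X)\dd\beta$ has a unique adapted solution with paths in $C([0,T];L^2)\cap L^2([0,T];H^1)$ and finite second moments.
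\end{proposition}

\section{Solution theory for the coupled system}\label{sec:coupled}

We first recall Definitions 4.2 and 4.4 of \cite{SS} in our notation.

\begin{definition}[Admissible weight]\label{def:weight}
An \emph{admissible weight} for an adapted phase-field $\phi$ is a bounded scalar It\^o field $\rho$ on $[0,T]$ without martingale part, $\partial_t\rho=\nabla\cdot G+h$, such that
\begin{equation}\label{eq:Xi}
\E\iint\Xi<\infty,\qquad\text{where}\quad \Xi=1+|h|+|G|^2+|\nabla\rho|^2+\rho^2\frac{|\nabla\phi|^2}{\phi^2}.
\end{equation}
\end{definition}

The conditions on $G$ and $h$ say that $\partial_t\rho\in L^2(\Omega\times[0,T];H^{-1})+L^1(\Omega\times[0,T];L^1)$, which is how they are phrased in \cite{SS}.

\begin{definition}[Weighted martingale solution]\label{def:solution}
A progressively measurable process $(\phi,c)$ on a filtered probability space $\Omega'$ is a \emph{weighted martingale solution} of \eqref{eq:system} if the following holds.
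\begin{enumerate}[(i)]
\item $\phi\in L^2(\Omega'\times[0,T];H^1)$ and $c\in L^2(\Omega'\times[0,T];L^2)$. Almost surely, $\phi\in C_w([0,T];L^2)$ solves the first equation of \eqref{eq:system}.
\item Almost surely, $\phi c\in C_w([0,T];L^2)$, and $\phi_tc_t$ is weakly differentiable for almost every $t$.
\item There is a martingale $M$ with coefficient $b(\phi,c)q$ such that, for every admissible weight $\rho$, we have $\E\iint\rho^2|\nabla c|^2<\infty$ and, for all $u\in H^1_b$ and $t\in[0,T]$,
\begin{equation}\label{eq:weighted}
\begin{aligned}
\ip{c_t}{\rho_t^2u}=\ip{c_0}{\rho_0^2u}&+\int_0^t\Big(-\ip{D\nabla c}{\nabla(\rho^2u)}+\ip{A}{\rho^2u}+2\ip{\partial_r\rho}{\rho\,c\cdot u}\Big)\dd r\\
&+\int_0^t\ip{\rho^2u}{\mathrm dM},
\end{aligned}
\end{equation}
where $A=D\nabla c\,\nabla\phi/\phi+f(\phi,c)$.
\end{enumerate}
\end{definition}

The term $2\ip{\partial_r\rho}{\rho\,c\cdot u}$ is the meaning of $\ip{c}{\partial_r(\rho^2u)}$. The following theorem contains \cite[Theorem 4.5]{SS}.

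\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:lip}--\ref{ass:noise} hold. Let $(\phi_0,c_0)$ be an $\X$-valued random variable with $\phi_0\in L^\infty(\Omega;H^1)$ and $\phi_0\not\equiv0$ almost surely. Then \eqref{eq:system} has a weighted martingale solution $(\phi,c)$, on some filtered probability space $\Omega'$, whose initial value has the law of $(\phi_0,c_0)$. Almost surely $(\phi_t,c_t)\in\X$ for all $t\in[0,T]$. Moreover, $\phi\in L^\infty(\Omega';C([0,T];H^1))$ and
\[
\rho^2c\in L^2(\Omega';L^2([0,T];H^1))\cap L^\infty(\Omega';C([0,T];L^2))
\]
for every admissible weight $\rho$.
\end{theorem}

\begin{corollary}[{cf.\ \cite[Corollary 4.6]{SS}}]
If in addition $\log\phi_0\in L^1(\Omega;L^1)$, then $\rho\equiv1$ is admissible. Thus $c$ is continuous in $L^2$ and solves the unweighted equation on $[0,T]$.
\end{corollary}

\begin{proof}
Since $|g+\Psi|\le C(\phi+|\nabla\phi|)$, Young's inequality gives
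\[
\frac{\mathrm d}{\mathrm dt}\int\log(\phi+\epsilon)\dd x\ge\frac\gamma2\int\frac{|\nabla\phi|^2}{(\phi+\epsilon)^2}\dd x-C .
\]
Integrating and letting $\epsilon\to0$, we find $\iint|\nabla\phi|^2/\phi^2\le C(1+\|\log\phi_0\|_{L^1})$.
\end{proof}

The proof of the theorem needs two preparations. The first is deterministic.

\begin{lemma}\label{lem:phi}
Let $\phi\in C([0,T];L^2)\cap L^2([0,T];H^1)$ satisfy $0\le\phi\le1$, $\phi_0\in H^1$ and
\begin{equation}\label{eq:R}
\partial_t\phi=\gamma\Delta\phi+R,\qquad|R|\le\Lambda(\phi+|\nabla\phi|).
\end{equation}
There are $C$ and $\kappa_s>0$, depending only on $\gamma,\Lambda,T,d$ and, for the latter, on $s$, such that
\begin{gather}
\|\phi\|^2_{C([0,T];H^1)}+\iint\big(|\Delta\phi|^2+|\partial_t\phi|^2\big)\le C(1+\|\nabla\phi_0\|^2),\label{eq:phireg}\\
\phi_t\ge\kappa_s\Big(\int\phi_0\dd x\Big)^2\qquad\text{for }0<s\le t\le T.\label{eq:philow}
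\end{gather}
\end{lemma}

\begin{proof}
As $R$ is square integrable, the $L^2$-theory of the heat equation shows that the left side of \eqref{eq:phireg} is finite and that
\[
\frac{\mathrm d}{\mathrm dt}\|\nabla\phi\|^2+\gamma\|\Delta\phi\|^2\le\gamma^{-1}\|R\|^2\le C(1+\|\nabla\phi\|^2).
\]
Gr\"onwall's lemma gives \eqref{eq:phireg}. Next, $w=\sqrt{\phi+\epsilon}$ satisfies, in $L^1([0,T]\times\T^d)$,
\[
\partial_tw-\gamma\Delta w=\gamma\frac{|\nabla w|^2}{w}+\frac{R}{2w}\ge\gamma\frac{|\nabla w|^2}{w}-\Lambda|\nabla w|-\frac\Lambda2w\ge-\lambda w,\qquad\lambda=\frac{\Lambda^2}{4\gamma}+\frac\Lambda2 .
\]
By Duhamel's formula, $w_t\ge e^{-\lambda t}P_tw_0\ge e^{-\lambda t}P_t\phi_0$. The heat kernel of the torus is bounded below for $t\in[s,T]$, so \eqref{eq:philow} follows as $\epsilon\to0$.
\end{proof}

The second preparation contains everything we need about weights. It is stated for a general drift $A$, so that it applies both to the approximations and to their limit.

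\begin{proposition}\label{prop:weights}
Let $(\phi,c)$ be an adapted $\X$-valued process and $M$ a martingale with coefficient $\sigma$, $\|\sigma\|\le\Lambda$. Suppose that:
\begin{enumerate}[(a)]
\item almost surely, $\phi$ satisfies the hypotheses of Lemma \ref{lem:phi} and $\phi_0\not\equiv0$;
\item for every $s>0$, $c$ is an It\^o field on $[s,T]$ with
\[
\mathrm dc=(D\Delta c+A)\dd t+\mathrm dM,\qquad|A|\le\Lambda\Big(1+|\nabla c|\frac{|\nabla\phi|}{\phi}\Big);
\]
\item almost surely, $\phi_t^2c_t\rightharpoonup\phi_0^2c_0$ in $L^2$ as $t\to0$.
\end{enumerate}
Then $\phi c\in C_w([0,T];L^2)$ almost surely. For every admissible weight $\rho$, the identity \eqref{eq:weighted} holds with this $A$, the paths of $\rho^2c$ lie in $C([0,T];L^2)$, and
\begin{equation}\label{eq:energy}
\E\iint\big(\rho^2|\nabla c|^2+|\nabla(\rho^2c)|^2\big)\le C\,\E\iint\Xi ,
\end{equation}
where $C$ depends only on $\Lambda$, $D$, $\K$ and $\sup|\rho|$.
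\end{proposition}

\begin{proof}
\textbf{Step 1: the energy estimate.} Apply Lemma \ref{lem:ito} on $[s,T]$ to $(\rho,c)$, with $F=\rho^2|c|^2$ and $v=1$:
\[
\begin{aligned}
\|\rho_Tc_T\|^2-\|\rho_sc_s\|^2&=\iint_s\Big(-2D\nabla c:\nabla(\rho^2c)+2\rho^2c\cdot A-2G\cdot\nabla(\rho|c|^2)+2h\rho|c|^2+\rho^2|\sigma|^2\Big)\\
&\quad+2\int_s^T\ip{\rho^2c}{\mathrm dM}.
\end{aligned}
\]
Let $\delta=\min_iD_i$. Since $\rho$ and $c$ are bounded, the first integrand is at most
\[
-2\delta\rho^2|\nabla c|^2+C|\rho\nabla c|\,\Xi^{1/2}+C(\Xi+|\sigma|^2)\le-\delta\rho^2|\nabla c|^2+C(\Xi+|\sigma|^2).
\]
The left side is bounded and the stochastic integral has mean zero. Taking expectations and letting $s\to0$ bounds the first term in \eqref{eq:energy}. The second is bounded by the product rule.

\textbf{Step 2: the weight vanishes initially on $\{\phi_0=0\}$.} For $y\in[0,1]$ let $\chi(y)=\epsilon/(y+\epsilon)$, so that $y|\chi'|\le\chi$ and $y^2|\chi''|\le2\chi$. Lemma \ref{lem:ito} for $(\rho,\phi)$ and \eqref{eq:R} give
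\[
\ip{\rho_T^2}{\chi(\phi_T)}-\ip{\rho_0^2}{\chi(\phi_0)}=\iint\Big(-2G\cdot\nabla(\rho\chi(\phi))+2h\rho\chi(\phi)-\gamma\nabla\phi\cdot\nabla(\rho^2\chi'(\phi))+R\rho^2\chi'(\phi)\Big).
\]
The integrand is bounded in absolute value by $C\chi(\phi)\,\Xi$, uniformly in $\epsilon$. As $\epsilon\to0$, we have $1\ge\chi(\phi_t)\to0$ for $t>0$ by \eqref{eq:philow}, whereas $\chi(\phi_0)\to\one_{\{\phi_0=0\}}$. Dominated convergence yields $\int_{\{\phi_0=0\}}\rho_0^2\dd x=0$ almost surely.

\textbf{Step 3: the weighted identity.} For $s>0$, Lemma \ref{lem:ito} with $F=\rho^2c_i$ gives \eqref{eq:weighted} on $[s,t]$ for smooth $u$. Equivalently, $\mathrm d(\rho^2c)=(\nabla\cdot\hat G+\hat h)\dd t+\rho^2\dd M$ on $[s,T]$, where
\[
\hat G=\rho^2D\nabla c+2\rho\,c\otimes G,\qquad\hat h=\rho^2A-2\rho D\nabla c\,\nabla\rho+2h\rho c-2\nabla(\rho c)\,G .
\]
We have $|\hat G|^2+|\hat h|\le C(\Xi+\rho^2|\nabla c|^2)$, which is integrable up to time $0$ by Step 1.

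It remains to identify the initial value. As $s\to0$, $\phi_s\to\phi_0$ and $\rho_s\to\rho_0$ boundedly and in $L^2$, the latter by Lemma \ref{lem:ito}. By (c), every weak limit point $c^*$ of $c_s$ satisfies $\phi_0^2c^*=\phi_0^2c_0$, so $c^*=c_0$ on $\{\phi_0>0\}$. Hence $\phi_sc_s\rightharpoonup\phi_0c_0$ and, by Step 2, $\rho_s^2c_s\rightharpoonup\rho_0^2c_0$. Letting $s\to0$, we see that $\rho^2c$ is a bounded It\^o field on $[0,T]$. It is therefore continuous in $L^2$, and \eqref{eq:weighted} holds for all $u\in H^1_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Enlarge $\Omega$ so that it carries Brownian motions $\beta$ independent of $(\phi_0,c_0)$. Let $\tau_n$ be the projection onto the ball of radius $n$ in $\R^d$ or $\ell^2$. It is $1$-Lipschitz, and $|\tau_np|\le|p|$, $|\tau_np-p|\le|p|^2/n$. With the given initial value, consider
\begin{equation}\label{eq:approx}
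\partial_t\phi=\gamma\Delta\phi+R^n,\qquad\mathrm dc=(D\Delta c+A^n)\dd t+\mathrm dM^n,\qquad\mathrm dM^n=\sigma^n\dd\beta,
\end{equation}
where
\[
R^n=g(\tilde\phi,\tilde c)+\Psi(\tilde\phi,\tilde c,\tau_n\nabla\phi),\qquad
A^n_i=D_i\frac{\tau_n\nabla c_i\cdot\tau_n\nabla\phi}{\tilde\phi+1/n}+f_i(\tilde\phi,\tilde c),\qquad
\sigma^n=b(\tilde\phi,\tilde c)\,\tau_nq .
\]

\textbf{Claim 1:} \emph{The system \eqref{eq:approx} has a solution $(\phi^n,c^n)$ with values in $\X$.}

The terms $R^n$ and $A^n$ are sums of products of maps that are Lipschitz from $H^1$ to $L^2$ and bounded in $L^\infty$, so they have these properties too. The coefficient $\sigma^n$ is Lipschitz on $L^2$ because $|\tau_nq|\le n$. Proposition \ref{prop:lipschitz} provides a solution. Now let $y$ be one of $-\phi^n$, $\phi^n-1$, $L_i-c^n_i$, $c^n_i-K_i$. On $\{y>0\}$, the pair $(\tilde\phi^n,\tilde c^n)$ lies on the corresponding face of $[0,1]\times\K$. There the reaction term in the equation for $y$ is nonpositive by Assumption \ref{ass:sign}, the noise coefficient vanishes by Assumption \ref{ass:noise}, and the gradient term is bounded by $C_n|\nabla y|$. Lemma \ref{lem:max} gives $y\le0$.

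\textbf{Claim 2:} \emph{Let $Y^n=(\phi^n)^2c^n$. The laws of $\xi^n=(c_0,\phi^n,Y^n,M^n)$ are tight on the Polish space $L^2\times C([0,T];L^2\times H^{-k}\times H^{-k})$.}

The hypotheses of Proposition \ref{prop:weights} hold for $(\phi^n,c^n)$ with a constant $\Lambda$ independent of $n$. In particular, the left side of \eqref{eq:phireg} is bounded by a deterministic constant independent of $n$. Thus $\rho=\phi^n$ is admissible, with $G=0$, $h=\partial_t\phi^n$ and $\Xi=1+|\partial_t\phi^n|+2|\nabla\phi^n|^2$, and \eqref{eq:energy} gives
\begin{equation}\label{eq:uniform}
\sup_n\E\iint\big(|\phi^n\nabla c^n|^2+|\nabla Y^n|^2\big)<\infty .
\end{equation}
Consider \eqref{eq:weighted} for this weight. Since $\|\nabla\phi^n_t\|\le C$ and $H^k\subset H^1_b$, the integrand of the time integral is at most
\[
C\big(1+\|\phi^n\nabla c^n\|+\|\partial_t\phi^n\|\big)\|u\|_{H^k}.
\]
By \eqref{eq:uniform}, the Cauchy--Schwarz inequality and \eqref{eq:holder}, the processes $Y^n$ are bounded in mean in $C^{1/5}([0,T];H^{-k})$. They are also bounded in $L^\infty$. The martingales $M^n$ are bounded in mean in $C^{1/5}([0,T];L^2)$, and $\phi^n$ is bounded in $C^{1/2}([0,T];L^2)\cap C([0,T];H^1)$. The embeddings $H^1\subset L^2\subset H^{-k}$ are compact, so the claim follows from the Arzel\`a--Ascoli theorem.

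By the theorems of Prokhorov and Skorokhod, along a subsequence there are copies $\xi^n=(c_0^n,\phi^n,Y^n,M^n)$ on a probability space $\Omega'$ that converge almost surely to some $\xi=(c_0,\phi,Y,M)$. For $t>0$ put $c^n_t=Y^n_t/(\phi^n_t)^2$. The bounds above and the equations \eqref{eq:approx}, read as pathwise identities involving $M^n$, are determined by the law of $\xi^n$. So they hold for the copies. The pair $(\phi_0,c_0)$ has the prescribed law, and $Y_0=\phi_0^2c_0$. We equip $\Omega'$ with the usual augmentation of the filtration generated by $\xi$.

\textbf{Claim 3:} \emph{The process $c_t=Y_t/\phi_t^2$, $t>0$, is well defined, $(\phi,c)$ takes values in $\X$, and along a subsequence, almost surely,}
\begin{equation}\label{eq:conv}
\phi^n\to\phi\text{ in }L^2([0,T];H^1),\qquad c^n\to c\text{ in }L^2([0,T];L^2),\qquad c^n_t\rightharpoonup c_t\text{ for all }t>0.
\end{equation}

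The first convergence follows from \eqref{eq:phireg} and $\|\nabla w\|^2\le\|w\|\|\Delta w\|$. Since $\int\phi^n_0\dd x\to\int\phi_0\dd x>0$, the bound \eqref{eq:philow} shows that, almost surely,
\begin{equation}\label{eq:lower}
\inf_n\operatorname*{ess\,inf}_{[s,T]\times\T^d}\phi^n>0\qquad\text{for every }s>0,
\end{equation}
and the same lower bounds hold for every $\phi_t$, $t\ge s$. For $t>0$ we thus have $(\phi^n_t)^{-2}\to\phi_t^{-2}$ boundedly and in $L^2$, while $Y^n_t\rightharpoonup Y_t$. Hence $c^n_t\rightharpoonup c_t$, and $(\phi_t,c_t)\in\X$ because $\X$ is closed and convex. For the remaining convergence, we use
\[
\|Y^n-Y\|^2\le\epsilon\|Y^n-Y\|_{H^1}^2+C_\epsilon\|Y^n-Y\|_{H^{-k}}^2 .
\]
After integration over $\Omega'\times[0,T]$, the first term is at most $C\epsilon$ by \eqref{eq:uniform} and Fatou's lemma. The second tends to zero by bounded convergence. So $Y^n\to Y$ in $L^2(\Omega'\times[0,T]\times\T^d)$. Along a subsequence, $(\phi^n,Y^n)\to(\phi,Y)$ almost everywhere on this set. Then $c^n\to c$ almost everywhere, and bounded convergence completes the proof of \eqref{eq:conv}.

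The process $Y$ is bounded and continuous in $H^{-k}$, hence weakly continuous in $L^2$. Therefore $c$ is weakly continuous on $(0,T]$, it is progressively measurable, and condition (c) of Proposition \ref{prop:weights} holds.

\textbf{Claim 4:} \emph{$M$ is a martingale with coefficient $\sigma=b(\phi,c)q$.}

We have $\sigma^n\to\sigma$ almost everywhere and $|\sigma^n|\le C|q|$. For smooth $v$, the processes
\[
\ip{M^n}{v}\qquad\text{and}\qquad\ip{M^n}{v}^2-\int_0^\cdot\sum_j\ip{\sigma^n_j}{v}^2\dd t
\]
have increments over $[s,t]$ that are orthogonal to all bounded continuous functions of $\xi^n|_{[0,s]}$. They converge almost surely and are bounded in $L^2(\Omega')$ by \eqref{eq:holder}, so the orthogonality passes to the limit. Thus $\ip Mv$ is a continuous martingale with the required quadratic variation, for the filtration of $\xi$ and hence for its augmentation. By Doob's inequality,
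\[
\sum_j\E\sup_{t\le T}\ip{M_t}{e_j}^2\le4\,\E\iint|\sigma|^2<\infty .
\]
So the Fourier series of $M$ converges in $L^2(\Omega';C([0,T];L^2))$, which proves the claim.

\textbf{Claim 5:} \emph{The first equation of \eqref{eq:system} holds on $[0,T]$. For every $s>0$, $c$ is an It\^o field on $[s,T]$ and satisfies the second equation there, with martingale part $M$.}

We argue for fixed $\omega$ outside a null set. By \eqref{eq:conv} and Assumption \ref{ass:lip}, $R^n\to g(\phi,c)+\Psi(\phi,c,\nabla\phi)$ in $L^1([0,T]\times\T^d)$, which gives the first equation. By \eqref{eq:uniform} and Fatou's lemma, $\iint|\phi^n\nabla c^n|^2$ is bounded along a subsequence depending on $\omega$. Along it, \eqref{eq:lower} shows that $\nabla c^n$ is bounded in $L^2([s,T]\times\T^d)$ for every $s>0$. In this space,
\[
\nabla c_i^n\rightharpoonup\nabla c_i,\qquad\tau_n\nabla c^n_i\rightharpoonup\nabla c_i,\qquad\frac{\tau_n\nabla\phi^n}{\phi^n+1/n}\to\frac{\nabla\phi}{\phi},\qquad f(\phi^n,c^n)\to f(\phi,c).
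\]
The second convergence uses $|\tau_np-p|\le|p|^2/n$, and the last two follow from \eqref{eq:conv} and \eqref{eq:lower}. Hence $A^n\rightharpoonup A=D\nabla c\,\nabla\phi/\phi+f(\phi,c)$ in $L^1([s,T]\times\T^d)$. For smooth $v$ and $0<s\le t\le T$, we can now pass to the limit in every term of
\[
\ip{c^n_t-c^n_s}{v}=\int_s^t\big(-\ip{D\nabla c^n}{\nabla v}+\ip{A^n}{v}\big)\dd r+\ip{M^n_t-M^n_s}{v}.
\]
This proves the claim.

By Claims 3--5, the limit satisfies (a)--(c) of Proposition \ref{prop:weights}. That proposition gives (iii) of Definition \ref{def:solution}, the weak continuity of $\phi c$ and the regularity of $\rho^2c$. Also $\phi_tc_t\in H^1$ for almost every $t$, since both factors lie in $H^1_b$. Finally, \eqref{eq:phireg} gives $\phi\in L^\infty(\Omega';C([0,T];H^1))$.
\end{proof}

\section{Solution theory for a prescribed phase-field}\label{sec:uncoupled}

We now drop the first equation of \eqref{eq:system}. The phase-field is given and may vanish at positive times.

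\begin{assumption}\label{ass:prescribed}
The process $\phi$ is progressively measurable with $0\le\phi\le1$ and paths in $\mathcal Y=L^2([0,T];H^1)\cap W^{1,1}([0,T];L^1)$, and $\E\iint(|\nabla\phi|^2+|\partial_t\phi|)<\infty$. The initial value $c_0$ is $\mathcal F_0$-measurable and takes values in $\K$.
\end{assumption}

\begin{theorem}\label{thm:uncoupled}
Under Assumptions \ref{ass:lip}--\ref{ass:prescribed}, there are, on some filtered probability space, a progressively measurable $\X$-valued process $(\phi,c)$, with $(\phi,c_0)$ of the prescribed law, and a field $Z$ with $\E\iint|Z|^2<\infty$, such that $\phi c$ is an It\^o field on $[0,T]$ and
\begin{gather}
\nabla(\phi c)=\sqrt\phi\,Z+c\otimes\nabla\phi,\label{eq:Z}\\
\mathrm d(\phi c)=\big(\nabla\cdot(\sqrt\phi\,DZ)+\phi f(\phi,c)+c\,\partial_t\phi\big)\dd t+\mathrm dM,\label{eq:uncoupled}
\end{gather}
where $M$ has coefficient $\phi\,b(\phi,c)q$. In particular, $\phi c$ is continuous in $L^2$.
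\end{theorem}

Identity \eqref{eq:Z} says that $Z/\sqrt\phi$ is the weighted weak gradient of $c$ in the sense of \cite[Definition 3.1]{SS}. The theorem therefore contains \cite[Theorem 3.6]{SS}.

\begin{proof}
There is no compactness on $\{\phi=0\}$, but the nonlocal term $f$ sees the values of $c$ there. We therefore fix $z\in\K$ and set $\hat c=\tilde c$ on $\{\phi>0\}$ and $\hat c=z$ elsewhere. Let $\psi^n=\phi+1/n$, and choose $r_n$ so large that $\eta^n=\tau_{r_n}\nabla\phi-\nabla\phi$ satisfies $\E\iint|\eta^n|^2\le n^{-2}$. Add independent Brownian motions $\beta$ to the space. As in Claim 1, Proposition \ref{prop:lipschitz} and Lemma \ref{lem:max} give a $\K$-valued solution of
\[
\mathrm dc^n=\Big(D\Delta c^n+D\frac{\nabla c^n\,\tau_{r_n}\nabla\phi}{\psi^n}+f^n\Big)\dd t+b(\phi,\tilde c^n)\tau_nq\dd\beta,\qquad f^n=\one_{\{\phi>0\}}f(\phi,\hat c^n),
\]
with $c^n_0=c_0$. Put $Y^n=\psi^nc^n$ and $Z^n=\sqrt{\psi^n}\,\nabla c^n$. By Lemma \ref{lem:ito},
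\begin{equation}\label{eq:Yn}
\begin{gathered}
\nabla Y^n=\sqrt{\psi^n}Z^n+c^n\otimes\nabla\phi,\\
\mathrm dY^n=\big(\nabla\cdot(\sqrt{\psi^n}DZ^n)+\psi^nf^n+c^n\partial_t\phi+D\nabla c^n\eta^n\big)\dd t+\mathrm dM^n,
\end{gathered}
\end{equation}
where $M^n$ has coefficient $\psi^nb(\phi,c^n)\tau_nq$. We have $|\nabla c^n\eta^n|\le\sqrt n\,|Z^n||\eta^n|$. Hence Lemma \ref{lem:ito} for $F=\psi^n|c^n|^2$ gives
\[
2\delta\,\E\iint|Z^n|^2\le C+C\,\E\iint\big(|\partial_t\phi|+\sqrt n\,|Z^n||\eta^n|\big),\qquad\delta=\min_iD_i .
\]
It follows that $\E\iint(|Z^n|^2+|\nabla Y^n|^2)\le C$ and $\E\iint|\nabla c^n\eta^n|\le Cn^{-1/2}$. By \eqref{eq:Yn} and \eqref{eq:holder},
\[
\|Y^n_t-Y^n_s\|_{H^{-k}}\le\Theta_n|t-s|^{1/5}+C\int_s^t\|\partial_r\phi\|_{L^1}\dd r+C\iint|\nabla c^n\eta^n|,\qquad\sup_n\E\,\Theta_n<\infty .
\]
Thus the bounded processes $Y^n$ are asymptotically equicontinuous in probability, and the laws of $(c_0,\phi,Y^n,M^n)$ are tight on $L^2\times\mathcal Y\times C([0,T];H^{-k})^2$. Along a subsequence, take copies $(c^n_0,\phi^n,Y^n,M^n)$ converging almost surely to $(c_0,\phi,Y,M)$, and use the augmented filtration of the limit. From now on $\psi^n,c^n,\hat c^n,Z^n,\eta^n,f^n$ are formed from the copies.

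The inequalities $L_i\psi^n_t\le Y^n_{i,t}\le K_i\psi^n_t$ pass to weak limits. So $Y=\phi c$ for the $\K$-valued process defined for $t>0$ by $c=Y/\phi$ on $\{\phi>0\}$ and $c=z$ elsewhere. As in Claim 3, along a subsequence $(\phi^n,Y^n)\to(\phi,Y)$ almost everywhere on $\Omega'\times[0,T]\times\T^d$. Hence $c^n\to c$ almost everywhere on $\{\phi>0\}$. The argument of Claim 4 now shows that $M$ has coefficient $\phi\,b(\phi,c)q$.

The sets $\{\phi^n>0\}$ and $\{\phi>0\}$ have equal measure, and almost every point of the latter eventually lies in the former. Their symmetric difference therefore tends to zero in measure, and so $\hat c^n\to c$ in measure. Recall also that $\nabla\phi$ and $\partial_t\phi$ vanish almost everywhere on $\{\phi=0\}$. Along a further subsequence we obtain, almost surely and in $L^1([0,T]\times\T^d)$,
\[
\psi^nf^n\to\phi f(\phi,c),\qquad c^n\partial_t\phi^n\to c\,\partial_t\phi,\qquad c^n\otimes\nabla\phi^n\to c\otimes\nabla\phi,\qquad\nabla c^n\eta^n\to0 .
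\]
For almost every $\omega$, a subsequence of $Z^n$ converges weakly in $L^2([0,T]\times\T^d)$ to some $Z$ with $\iint|Z|^2\le\liminf_n\iint|Z^n|^2$. Then $\sqrt{\psi^n}Z^n\rightharpoonup\sqrt\phi\,Z$, and \eqref{eq:Yn} turns into \eqref{eq:Z} and \eqref{eq:uncoupled}. Set $Z=0$ on $\{\phi=0\}$. Then $Z$ is determined by \eqref{eq:Z}, hence measurable, and $\E\iint|Z|^2<\infty$ by Fatou's lemma. Continuity of $\phi c$ follows from Lemma \ref{lem:ito}.
\end{proof}

\section{Application}\label{sec:application}

\begin{example}
The model of \cite{ABS}, with the Wiener forcing used in \cite[Section 5]{SS}, has $m=1$, $\K=[0,1]$ and
\begin{align*}
g&=-a_1\phi(\phi-1)(\phi-\tfrac12),&\Psi&=\Big(a_2\int\phi\dd x+a_3+a_4c\Big)|\nabla\phi|,\\
f&=-a_5c(c-1)\Big(c-a_6-a_7\int\phi c\dd x\Big)-a_8c,&b&=\zeta(c)\phi(1-\phi).
\end{align*}
Here the $a_i$ are constants, $a_8\ge0$, and $\zeta$ is Lipschitz with $\zeta(0)=\zeta(1)=0$. The coefficients satisfy Assumptions \ref{ass:lip}--\ref{ass:noise}. Theorem \ref{thm:main} therefore gives a global weighted solution for every trace class covariance, also when $\phi_0$ vanishes identically outside the initial cell.
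\end{example}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:ito}]
If $X$ is bounded, we modify $F$ outside a large ball so that $F'$ and $F''$ are bounded. Write $X^\epsilon=P_\epsilon X$, and similarly for $G,h,M,\sigma$. Then $X^\epsilon$ is a continuous $H^k$-valued semimartingale. Since $H^k\subset L^\infty$, the functional $w\mapsto\ip{F(w)}{v}$ is $C^2$ on $H^k$, with derivatives uniformly continuous on bounded sets. It\^o's formula in Hilbert spaces \cite{Met} gives the integrated form of \eqref{eq:ito} for the mollified objects.

Let $\epsilon\to0$. Almost surely, $X^\epsilon_t\to X_t$ in $L^2$ for every $t$, and $X^\epsilon\to X$ in $L^2([s,T];H^1)$. On $[s,T]\times\T^d$, we have $G^\epsilon\to G$ and $\sigma^\epsilon\to\sigma$ in $L^2$, and $h^\epsilon\to h$ in $L^1$. Since $F''$ is bounded and continuous, $F''(X^\epsilon)\to F''(X)$ boundedly in measure, and $F'(X^\epsilon)\to F'(X)$ in $L^2([s,T];H^1)$. So the left side and the terms with $G$ and $\sigma$ converge for all $t$. The term with $h$ converges as well, because either $F'$ is bounded or $h^\epsilon\to h$ in $L^2$. The difference of the stochastic integrals has quadratic variation at most
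\[
C\int_s^T\|P_\epsilon(F'(X^\epsilon)v)-F'(X)v\|^2\dd t\to0,
\]
so it tends to zero in probability, uniformly in time. This proves \eqref{eq:ito}. Taking $F=|\cdot|^2$ and $v=1$ shows that $\|X_t\|$ is continuous, and together with weak continuity this gives continuity in $L^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:max}]
Let $F$ vanish on $(-\infty,0]$ and satisfy $F''(y)=\min(y,1)$ for $y>0$, with $F\in C^2(\R)$. Since $F''$ is nondecreasing, $F'(y)^2=2\int_0^yF'F''\le2F(y)F''(y)$. Apply Lemma \ref{lem:ito} with $v=1$. The noise terms vanish, because $\sigma=0$ on $\{y>0\}$. By Young's inequality,
\[
\int F(y_t)\dd x\le\int_0^t\!\!\int\big(-\nu F''(y)|\nabla y|^2+CF'(y)|\nabla y|\big)\dd x\dd r\le\frac{C^2}{2\nu}\int_0^t\!\!\int F(y)\dd x\dd r .
\]
Gr\"onwall's lemma gives $F(y_t)=0$, that is, $y_t\le0$.
\end{proof}

\end{document}
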